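\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Gc{\mathcal{G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Graphs of bounded rank-width: enumeration and scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the labelled graphs of rank-width at most $k$ and describe their typical shape. To our knowledge, this had been done only for $k=1$, the case of distance-hereditary graphs. We first show that, for every $k$, the second derivative of the generating function of the prime graphs in the class diverges at its singularity. We deduce that the numbers of all, of connected and of $2$-connected graphs in the class are each asymptotic to a constant times $n^{-5/2}\gamma^n n!$, for a suitable $\gamma$. It also follows that a uniform connected graph of rank-width at most $k$, with distances divided by $\sqrt n$, converges to the Brownian continuum random tree. Lastly, we determine the growth constant of the class up to an absolute factor: it is of order $2^{5k/2}/k$.
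\end{abstract}

\textit{Key words:} Asymptotic enumeration, continuum random tree, differential inequality, rank-width, split decomposition, subcritical graph classes.

\medskip
\textit{AMS 2020 Mathematics Subject Classification:} 05A16, 05C30, 05C80, 60C05.

\section{Introduction}
\label{sec:intro}

\quad Rank-width was introduced by Oum and Seymour \cite{OS06} as a counterpart of tree-width for graphs that may be dense. It is bounded on a class of graphs exactly when clique-width is, and many hard problems become tractable on such classes \cite{CMR00}. Its structural and algorithmic theory is well developed, see e.g. \cite{Oum17}. This paper asks how many graphs have rank-width at most $k$, and what a typical one looks like.

Let $G$ be a simple graph on $V$, with adjacency matrix $A_G$ over the two-element field $\F$. The \emph{cut-rank} of $X\subseteq V$ is
\[
\rho_G(X):=\rank A_G[X,V\setminus X].
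\]
A \emph{rank-decomposition} of $G$ is a tree whose leaves are the elements of $V$ and whose other nodes have degree three. Each edge of the tree separates $V$ into two sets, which are said to be \emph{displayed}. The \emph{width} of the decomposition is the largest cut-rank of a displayed set. For $k\ge1$, the class $\Gc_k$ of graphs of \emph{rank-width at most $k$} consists of the graphs that have a decomposition of width at most $k$, together with those that have at most one vertex. We write $g_n$, $c_n$ and $b_n$ for the numbers of all, of connected and of $2$-connected graphs in $\Gc_k$ with vertex set $\{1,\ldots,n\}$. A single edge counts as $2$-connected.

The class $\Gc_1$ consists of the distance-hereditary graphs \cite{Oum05}. They were enumerated by Chauve, Fusy and Lumbroso \cite{CFL17}, and Bassino et al. \cite{BBFGP} proved that a uniform one converges to the continuum random tree. For $k\ge2$, the results we know of concern only the rough order of growth. Allen, Lozin and Rao \cite{ALR09} showed that $g_n$ grows factorially, and $g_n\le K^nn!$ for some $K=K(k)$ by Bonnet et al. \cite{BGKTW22}. The argument of McDiarmid, Steger and Welsh \cite{MSW05} then shows that $(g_n/n!)^{1/n}$ converges.

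A graph belongs to $\Gc_k$ if and only if all its blocks do. Two kinds of behaviour are well known for classes with this property:
\begin{itemize}
\item the \emph{subcritical regime}, in which all blocks are small, the counting exponent is $-5/2$, and a large graph looks like a tree \cite{DFKKR11, PSW16};
\item the \emph{condensed regime}, in which one block contains a positive fraction of the vertices. Planar graphs, with exponent $-7/2$, are the main example \cite{GN09, PS10}.
\end{itemize}
Our first goal is to decide the regime of $\Gc_k$. The corresponding question for sparse graphs was raised by Noy \cite{Noy14}, who conjectured that addable minor-closed classes of bounded tree-width are subcritical (see also \cite{GW18}). In the dense setting, the obstacle is the family of \emph{prime} graphs, those that the split decomposition cannot break up. It is empty for $k=1$, which is why that case can be solved explicitly. For $k\ge2$ it is infinite and no formula for its generating function $P$ is known. Counting rank-decompositions instead does not help, since one graph may have exponentially many of them.

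We show that $\Gc_k$ is subcritical for every $k$ without computing $P$. Three marked vertices cut a rank-decomposition into three pieces, and this leads to an inequality of the type $P'''\lesssim(P'')^3$, which forces $P''$ to diverge. Such inequalities are borrowed from the theory of percolation and lattice animals, see Aizenman and Newman \cite{AN84} and Bovier, Fr\"ohlich and Glaus \cite{BFG86}.

The difficulty is to turn a piece back into a prime graph cheaply. A piece meets the rest of the graph through a subspace of dimension up to $k$. If we record a basis of this subspace by $k$ new vertices, then finding those vertices again costs a factor $n^k$, while the inequality allows only a factor $n$. We therefore represent \emph{every} nonzero vector of the subspace by a vertex, much as one fills the guts of a matroid separation with a projective geometry. The resulting graph is again prime and in $\Gc_k$, and we prove that such a graph has only $O(n)$ fully represented subspaces of dimension at most $k$.

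Our second goal is to find how the growth constant depends on $k$. For tree-width, Baste, Noy and Sau \cite{BNS18} located it between constant multiples of $k2^k/\log k$ and $k2^k$. For rank-width we obtain the exact order $2^{5k/2}/k$.

\paragraph{Notation.}
We put $[n]:=\{1,\ldots,n\}$. The integer $k\ge1$ is fixed and usually suppressed, and $K_1,K_2,\ldots$ are finite constants that depend only on $k$. For a vertex $v$ of a graph on $V$, we write $e_v\in\F^V$ for the unit vector at $v$, and $a_v\in\F^V$ for the indicator vector of the neighbourhood of $v$.

\medskip
Section \ref{sec:result} collects the background and states the four theorems. Sections \ref{sc3}--\ref{sc5} contain their proofs.

\section{Preliminaries and main results}
\label{sec:result}

\subsection{Preliminaries}
\label{ssec:pre}

\quad For a graph $G$ on $V$ and $X\subseteq V$, the \emph{boundary space} $U_G(X)\subseteq\F^X$ is the column space of $A_G[X,V\setminus X]$. It has dimension $\rho_G(X)$. We shall use the following observation twice:
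\begin{equation}\label{eq:tensor}
\text{there are $2^{\dim U\cdot\dim U'}$ matrices with all columns in $U$ and all rows in $U'$.}
\end{equation}

A \emph{split} of $G$ is a partition of $V$ into two sets, each of size at least two, that have cut-rank at most one. A graph is \emph{prime} if it has at least five vertices and no split. A prime graph is connected, and its vertices have distinct neighbourhoods. Let $p_n$ be the number of prime graphs in $\Gc_k$ on $[n]$, and set
\[
C(z):=\sum_{n\ge1}c_n\frac{z^n}{n!},\qquad B(z):=\sum_{n\ge2}b_n\frac{z^n}{n!},\qquad P(z):=\sum_{n\ge5}p_n\frac{z^n}{n!}.
\]

We recall the split decomposition of Cunningham \cite{Cun82}, in the form given by Gioan and Paul \cite{GP12}. A \emph{split tree} on $V$ is a tree with leaf set $V$ in which each internal node has degree at least three and carries a \emph{label}. The label is a clique, a star or a prime graph, whose vertices are the tree edges at that node. Two conditions are imposed: no tree edge joins two cliques, and no tree edge is the centre of one star and an extremity of another. The tree represents the graph in which $x,y\in V$ are adjacent when, at every internal node of the path from $x$ to $y$, the two edges of the path are adjacent in the label. This gives a bijection between split trees on $V$ and connected graphs on $V$, for $|V|\ge3$. Each label is isomorphic to an induced subgraph of the represented graph.

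The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(i)] A graph belongs to $\Gc_k$ if and only if all its blocks do.
\item[(ii)] A connected graph with at least three vertices belongs to $\Gc_k$ if and only if all the prime labels of its split tree do.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary, because $\Gc_k$ is closed under taking induced subgraphs.

(i) Suppose that $G$ is the union of $G_1,G_2\in\Gc_k$, which share only the vertex $v$ and have at least two vertices each. Take decompositions of $G_1$ and $G_2$ of width at most $k$, identify their leaves $v$, and attach a new leaf $v$ to the node so obtained. Every edge now displays either $\{v\}$ or a set $X\subseteq V(G_i)\setminus\{v\}$ that was displayed before, and $\rho_G(X)=\rho_{G_i}(X)$. So $G\in\Gc_k$, and the connected case follows by induction. A disconnected graph is an induced subgraph of the connected graph obtained by joining a new vertex to one vertex of each component, and this adds only single edges as blocks.

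(ii) Cliques and stars lie in $\Gc_1$. Replace each internal node of the split tree by a decomposition of its label of width at most $k$. The cut matrix of a displayed set then arises from the cut matrix of a displayed set of some label by repeating rows and columns and inserting zero ones. Its rank is therefore at most $k$.
\end{proof}

By Lemma \ref{lem:closure} (i), the usual block equation holds:
\begin{equation}\label{eq:block}
C'(z)=\exp\big(B'(zC'(z))\big).
\end{equation}
We also need two known results. Part (i) below is \cite[Theorem VI.6]{FS09}. In part (ii), the enumeration is due to Drmota et al. \cite{DFKKR11}, and the metric statements are due to Panagiotou, Stufler and Weller \cite{PSW16}.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(i)] Let $\phi$ be a non-affine power series with nonnegative coefficients and $\phi(0),\phi'(0)>0$. Suppose that $\tau\phi'(\tau)=\phi(\tau)$ for some $\tau>0$ smaller than the radius of convergence of $\phi$. Then the power series solution of $f(y)=y\,\phi(f(y))$ satisfies
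\[
[y^n]f(y)\sim\sqrt{\frac{\phi(\tau)}{2\pi\phi''(\tau)}}\;n^{-3/2}\left(\frac{\phi(\tau)}{\tau}\right)^n .
\]
\item[(ii)] Consider a class of graphs that contains the single edge and that contains a graph if and only if it contains its blocks. Define $g_n,c_n,B,C$ for this class as above. Suppose that the class is \emph{subcritical}, i.e. $y_0B''(y_0)=1$ for some $y_0>0$ smaller than the radius of convergence of $B$. Put $\gamma:=e^{B'(y_0)}/y_0$. Then $zC'(z)=y_0$ at $z=1/\gamma$, and for some $a>0$,
\[
c_n\sim a\,n^{-5/2}\gamma^nn!,\qquad g_n\sim e^{C(1/\gamma)}c_n .
\]
Moreover, let $\mathsf C_n$ be a uniform connected graph of the class on $[n]$. There is $\sigma>0$ such that $\mathsf C_n$, with its graph distance multiplied by $\sigma/\sqrt n$, converges in law to the Brownian continuum random tree for the Gromov--Hausdorff topology. There are also $K,\delta>0$ such that $\P(\diam\mathsf C_n\ge x)\le Ke^{-\delta x^2/n}$ for all $n\ge1$ and $x\ge0$.
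\end{enumerate}
\end{proposition}

\subsection{Main results}
\label{ssec:main}

\quad Theorem \ref{thm:prime} is the core of the paper and is proved in Section \ref{sc3}.

\begin{theorem}\label{thm:prime}
For every $k\ge1$, the radius of convergence $R$ of $P$ is positive. If $R<\infty$, then $P''(z)\to\infty$ as $z\uparrow R$.
\end{theorem}

The next theorem answers the counting question. We prove it in Section \ref{sc41}.

\begin{theorem}\label{thm:count}
For every $k\ge1$, the class $\Gc_k$ is subcritical. There are constants $\gamma_k>\beta_k>0$ and $\lambda_k,\lambda_k',\lambda_k''>0$ such that, as $n\to\infty$,
\[
g_n\sim \lambda_k\,n^{-5/2}\gamma_k^n\,n!,\qquad c_n\sim \lambda_k'\,n^{-5/2}\gamma_k^n\,n!,\qquad b_n\sim \lambda_k''\,n^{-5/2}\beta_k^n\,n!.
\]
\end{theorem}

In particular, the probability that a uniform graph of rank-width at most $k$ is connected has a limit in $(0,1)$. Theorem \ref{thm:shape}, proved in Section \ref{sc42}, describes the geometry of a typical connected graph.

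\begin{theorem}\label{thm:shape}
Let $k\ge1$, and let $\mathsf C_n$ be uniform among the connected graphs of rank-width at most $k$ on $[n]$, with graph distance $d_n$. There are constants $\sigma,K,\delta>0$, depending only on $k$, such that:
\begin{enumerate}
\item[(i)] $([n],\sigma n^{-1/2}d_n)$ converges in law to the Brownian continuum random tree for the Gromov--Hausdorff topology;
\item[(ii)] $\P(\diam\mathsf C_n\ge x)\le Ke^{-\delta x^2/n}$ for all $n\ge1$ and $x\ge0$;
\item[(iii)] with probability tending to one, every block of $\mathsf C_n$ has at most $K\log n$ vertices.
\end{enumerate}
\end{theorem}

Our last result gives the order of the growth constant.

\begin{theorem}\label{thm:growth}
For every $k\ge1$,
\[
\frac1{100}\cdot\frac{2^{5k/2}}{k}\le\gamma_k\le700\cdot\frac{2^{5k/2}}{k}.
\]
\end{theorem}

Theorem \ref{thm:growth} is proved in Section \ref{sc5}, where we make no attempt to optimize the two constants. The new content of Theorems \ref{thm:count} and \ref{thm:shape} is the range $k\ge2$; for $k=1$ see \cite{CFL17, BBFGP}. We do not obtain the asymptotics of $p_n$ itself. Nor does the proof cover vertex-minor-closed subclasses of $\Gc_k$, because the completion of a piece used in Section \ref{sc3} need not be a vertex-minor of the original graph.

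\section{Proof of Theorem \ref{thm:prime}}
\label{sc3}

\quad We cut a prime graph into three pieces, and then bound the number of pieces by the number of prime graphs.

A \emph{piece} is a pair $(G[X],U_G(X))$, where $G\in\Gc_k$ is prime, $X$ is displayed by a decomposition of $G$ of width at most $k$, and $|V(G)\setminus X|\ge2$. Its second component is a nonzero space of dimension at most $k$. A \emph{marked piece} is a piece together with one of its vertices. Let $q_m$ be the number of marked pieces with vertex set $[m]$.

\begin{lemma}\label{lem:cut}
For all $n\ge5$,
\[
n(n-1)(n-2)\frac{p_n}{n!}\le2^{3k^2}\sum_{\substack{m_1+m_2+m_3=n\\ m_i\ge1}}\frac{q_{m_1}}{m_1!}\frac{q_{m_2}}{m_2!}\frac{q_{m_3}}{m_3!}.
\]
\end{lemma}

\begin{proof}
Let $G\in\Gc_k$ be prime on $[n]$, let $x_1,x_2,x_3$ be distinct vertices, and fix a decomposition of width at most $k$. The three tree paths between $x_1,x_2,x_3$ have one internal node in common. Deleting it partitions $[n]$ into displayed sets $X_1,X_2,X_3$ with $x_i\in X_i$. Each triple $(G[X_i],U_G(X_i),x_i)$ is a marked piece.

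To recover $(G,x_1,x_2,x_3)$ from these marked pieces, we only need the three matrices $A_G[X_i,X_j]$ with $i<j$. The columns of such a matrix lie in $U_G(X_i)$ and its rows lie in $U_G(X_j)$. By \eqref{eq:tensor}, there are at most $2^{k^2}$ choices for each of them. Summing over the ordered partitions $(X_1,X_2,X_3)$ and dividing by $n!$ gives the claim.
\end{proof}

Let $H$ be a graph on $V$. We call a subspace $W\subseteq\F^V$ \emph{visible} in $H$ if each nonzero vector of $W$ equals $e_v$ or $a_v$ for some $v\in V$. For $S\subseteq V$, put
\[
L(S):=\operatorname{span}\{e_v,a_v:\ v\in S\}.
\]
This description of cut-rank by subspaces goes back to Bouchet \cite{Bou87}, see also \cite{JKO17}. A vector lies in $L(S)$ exactly when its restriction to $V\setminus S$ lies in $U_H(V\setminus S)$. Hence $\dim L(S)=|S|+\rho_H(S)$. Since $L(S)+L(V\setminus S)=\F^V$, we get
\begin{equation}\label{eq:guts}
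\dim\big(L(S)\cap L(V\setminus S)\big)=2\rho_H(S).
\end{equation}
The following lemma says that visible subspaces are scarce.

\begin{lemma}\label{lem:visible}
A graph $H\in\Gc_k$ with $m\ge2$ vertices has at most $2^{6k^2+1}m$ nonzero visible subspaces of dimension at most $k$.
\end{lemma}

\begin{proof}
Fix a decomposition $T$ of $H$ of width at most $k$. It has $2m-2$ nodes. We attach a space $Z_t$ to each node $t$. If $t$ is the leaf $v$, let $Z_t:=L(\{v\})$. If $t$ is internal and $S_1,S_2,S_3$ are the vertex sets of the components of $T-t$, let
\[
Z_t:=\sum_{i=1}^3\big(L(S_i)\cap L(V\setminus S_i)\big).
\]
By \eqref{eq:guts}, $\dim Z_t\le6k$ in both cases. So $Z_t$ has at most $2^{6k^2}$ subspaces of dimension at most $k$. It is enough to show that every nonzero visible subspace lies in some $Z_t$.

Let $W$ be visible, of dimension $r\ge1$. For each nonzero $u\in W$, choose a vertex $v(u)$ with $u\in\{e_{v(u)},a_{v(u)}\}$, and place a unit mass on the leaf $v(u)$. The total mass is $2^r-1$. Take a centroid $t$ of $T$, i.e. a node such that each component of $T-t$ carries at most half of the mass. Each component then carries at most $2^{r-1}-1$.

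Let $S$ be the vertex set of a component of $T-t$. At least $2^{r-1}$ nonzero vectors $u\in W$ have $v(u)\notin S$. A proper subspace of $W$ has at most $2^{r-1}-1$ nonzero vectors, so these vectors span $W$. Consequently,
\begin{equation}\label{eq:span}
W\subseteq L(V\setminus S).
\end{equation}
If $t$ is the leaf $v$, then $S=V\setminus\{v\}$, and \eqref{eq:span} reads $W\subseteq Z_t$. If $t$ is internal, each nonzero $u\in W$ has $v(u)\in S_i$ for some $i$. Then $u\in L(S_i)$, and $u\in L(V\setminus S_i)$ by \eqref{eq:span}. Thus $u\in Z_t$.
\end{proof}

We next complete a piece to a prime graph. Let $(J,U)=(G[X],U_G(X))$ be a piece, and let $\partial$ be the union of the supports of the vectors of $U$. So $\partial$ is the set of vertices of $X$ with a neighbour in $V(G)\setminus X$. Consider the vectors $u\in U$ such that
\begin{equation}\label{eq:rule}
|\supp u|\ge2,\quad\text{and no vertex of $X\setminus\partial$ has neighbourhood $\supp u$ in $J$.}
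\end{equation}
For each such $u$, add to $J$ one new vertex, with neighbourhood $\supp u$. The resulting graph $H$ is the \emph{completion} of $(J,U)$. Its set $\Gamma$ of new vertices is independent, has all its neighbours in $\partial$, and has fewer than $2^k$ elements. Extending vectors by zero on $\Gamma$, we regard $U$ as a subspace of $\F^{V(H)}$.

\begin{lemma}\label{lem:complete}
Let $H$ be the completion of a piece $(J,U)$ with at least five vertices. Then:
\begin{enumerate}
\item[(i)] $U$ is visible in $H$;
\item[(ii)] $H\in\Gc_k$;
\item[(iii)] $H$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ and $X$ be as in the definition of a piece.

(i) A vertex of $X\setminus\partial$ has the same neighbourhood in $G$, in $J$ and in $H$. So a nonzero $u\in U$ is a unit vector, or the neighbourhood vector of a vertex of $X\setminus\partial$, or the neighbourhood vector of a new vertex.

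(ii) If $\Gamma=\emptyset$, then $H$ is an induced subgraph of $G$. Otherwise, take a decomposition of $G$ of width at most $k$ that displays $X$. Replace the branch that contains $V(G)\setminus X$ by any binary branch with leaf set $\Gamma$. Each edge of the new tree displays a set $S$ of one of two kinds.

If $S\subseteq\Gamma$, the rows of the cut matrix of $S$ are vectors of $U$, so $\rho_H(S)\le k$. Otherwise $S\subseteq X$ and $S$ was displayed in the old tree. The columns of its cut matrix indexed by $\Gamma$ are then linear combinations of the columns of $A_G[S,V(G)\setminus X]$, and the other columns are unchanged. So $\rho_H(S)\le\rho_G(S)\le k$.

(iii) Suppose that $(S,S')$ is a split of $H$. By (i), $U\subseteq L(S)\cup L(S')$. A vector space is not the union of two proper subspaces, so we may assume that $U\subseteq L(S')$. This means that
\begin{equation}\label{eq:restrict}
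u|_S\in U_H(S)\quad\text{for all }u\in U,\qquad\text{where }\dim U_H(S)\le1.
\end{equation}
Put $S_0:=S\cap X$. A column of $A_G[S_0,V(G)\setminus S_0]$ is the restriction to $S_0$ of a column of $A_H[S,S']$ or of a vector of $U$. By \eqref{eq:restrict}, $\rho_G(S_0)\le1$. Since $G$ is prime and $|V(G)\setminus S_0|\ge2$, we have $|S_0|\le1$.

As $|S|\ge2$, the set $S$ contains a new vertex $w$. It has at least two neighbours in $X$, and hence one in $S'$. So $U_H(S)$ is spanned by a vector that equals $1$ at $w$. Every $u\in U$ vanishes at $w$, so \eqref{eq:restrict} forces $u|_S=0$. Thus $S\cap\partial=\emptyset$. Together with $|S_0|\le1$, this shows that $S$ is an independent set of $H$.

Let $w'\in S\setminus\{w\}$. This vertex is new or lies in $X\setminus\partial$, so it is not isolated in $H$. All the neighbours of $w$ and of $w'$ lie in $S'$, and $\rho_H(S)=1$. Therefore $w$ and $w'$ have the same neighbourhood. If $w'$ is new, this is impossible because new vertices come from distinct vectors. If $w'\in X\setminus\partial$, it contradicts \eqref{eq:rule}.
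\end{proof}

Define $\alpha_n:=n^2p_n/n!$ for $n\ge5$, and $\alpha_n:=1$ for $1\le n\le4$. The three lemmas combine into a closed inequality for this sequence.

\begin{proposition}\label{prop:ineq}
With $h:=3\cdot2^k$, we have for all $n\ge1$,
\begin{equation}\label{eq:main}
n\alpha_n\le K_1\sum_{\substack{n_1,n_2,n_3\ge1\\ n\le n_1+n_2+n_3\le n+h}}\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m\ge5$ and $0\le s<2^k$. Let $q_{m,s}$ be the number of marked pieces on $[m]$ whose completion has $s$ new vertices. Choose such a marked piece and an $s$-element set $\Gamma\subseteq[m+s]$. Move the marked piece to $[m+s]\setminus\Gamma$ by the increasing bijection, and label the new vertices of its completion by $\Gamma$ in some fixed way. We obtain a quadruple $(H,U,x,\Gamma)$, where $x$ is the marked vertex, and this quadruple determines both choices.

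We count the possible quadruples. By Lemma \ref{lem:complete}, $H$ is one of the $p_{m+s}$ prime graphs of $\Gc_k$ on $[m+s]$, and $U$ is visible in $H$. Lemma \ref{lem:visible} leaves at most $2^{6k^2+1}(m+s)$ choices for $U$, and there are at most $m+s$ choices for $x$. Finally, $\Gamma$ is a subset of $\{v:\ a_v\in U\}$. This set has at most $2^k$ elements, because the vertices of a prime graph have distinct neighbourhoods. Hence
\[
\binom{m+s}{s}q_{m,s}\le2^{6k^2+1+2^k}(m+s)^2p_{m+s},
\]
that is, $q_{m,s}/m!\le s!\,2^{6k^2+1+2^k}\alpha_{m+s}$. The four numbers $q_1,\ldots,q_4$ are finite, so
\[
\frac{q_m}{m!}\le K_2\sum_{s=0}^{2^k}\alpha_{m+s}\quad\text{for all }m\ge1.
\]
Insert this bound in Lemma \ref{lem:cut} and write $n_i=m_i+s_i$. Each triple $(n_1,n_2,n_3)$ arises at most $(2^k+1)^3$ times, and $n(n-1)(n-2)\ge n^3/3$ for $n\ge5$. This proves \eqref{eq:main} for $n\ge5$. For $n\le4$, the sum in \eqref{eq:main} contains the term $\alpha_1\alpha_1\alpha_2=1$, so it is enough to take $K_1\ge4$.
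\end{proof}

We are ready to prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:prime}]
We have $R>0$ because $p_n\le g_n\le K_3^n\,n!$. This bound is known \cite{BGKTW22}, and it also follows from Proposition \ref{prop:upper} below, whose proof is independent of this section.

Suppose that $R<\infty$ and that $P''$ stays bounded on $[0,R)$. By monotone convergence, $M:=\sum_n\alpha_nR^n$ is finite. For $N\ge1$ and $\eps\ge0$, put
\[
f_N(\eps):=\sum_{n\ge1}\alpha_nR^ne^{\eps\min(n,N)}.
\]
This is a finite linear combination of exponentials in $\eps$, and $f_N(0)=M>0$. If $n\le n_1+n_2+n_3\le n+h$, then
\[
\min(n,N)\le\sum_{i=1}^3\min(n_i,N)\qquad\text{and}\qquad R^n\le\max(1,R^{-h})\,R^{n_1+n_2+n_3}.
\]
Moreover, a given triple occurs in \eqref{eq:main} for at most $h+1$ values of $n$. Hence
\[
f_N'(\eps)\le\sum_{n\ge1}n\alpha_nR^ne^{\eps\min(n,N)}\le K_4f_N(\eps)^3,
\]
where $K_4:=K_1(h+1)\max(1,R^{-h})$ does not depend on $N$. Integrating gives $f_N(\eps)^{-2}\ge M^{-2}-2K_4\eps$. For $\eps_0:=1/(4K_4M^2)$, we obtain $f_N(\eps_0)\le\sqrt2M$ for every $N$. Letting $N\to\infty$ yields $\sum_n\alpha_n(Re^{\eps_0})^n<\infty$, which contradicts the definition of $R$.
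\end{proof}

\section{Proof of Theorems \ref{thm:count} and \ref{thm:shape}}
\label{sc4}

\subsection{Proof of Theorem \ref{thm:count}}
\label{sc41}

\quad We pass from prime graphs to blocks through an equation with nonnegative coefficients. Define
\[
\Theta(u):=\sum_{j\ge2}(2^{j+1}-2j-3)\frac{u^j}{j!}+e^uP'(e^u-1).
\]
The coefficients of $\Theta$ are nonnegative, and $\Theta(u)=u^2/2+O(u^3)$.

\begin{lemma}\label{lem:gf}
As formal power series, $B'(y)=y+\Theta(B'(y))$.
\end{lemma}

\begin{proof}
We use the grammar of \cite{CFL17, BBFGP}, with one extra term for prime nodes. The series $D:=C'-1$ counts the connected graphs of $\Gc_k$ that have one unlabelled root vertex and at least one other vertex. The single edge contributes $z$. For the other graphs, consider the node of the split tree adjacent to the root. Let $D_K$, $D_c$ and $D_x$ count the graphs for which this node is, respectively, a clique, a star with the root at its centre, and a star with the root at an extremity.

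The subtrees below this node are again objects counted by $D$, subject only to the two conditions in the definition of a split tree. By Lemma \ref{lem:closure} (ii),
\begin{align*}
D&=z+D_K+D_c+D_x+P'(D),\\
D_K&=e^{D-D_K}-1-(D-D_K),\\
D_c&=e^{D-D_c}-1-(D-D_c),\\
D_x&=(D-D_x)\big(e^{D-D_c}-1\big).
\end{align*}
Put $u:=\log(1+D)=\log C'$. The second and third equations give $D_K=D_c=D-u$, and the fourth then gives $D_x=D^2/(1+D)$. The first equation becomes
\[
z=2u-D-\frac{D^2}{1+D}-P'(D).
\]
Multiplying by $C'=1+D=e^u$, we find
\[
zC'(z)=(2u+3)e^u-2e^{2u}-1-e^uP'(e^u-1)=u-\Theta(u).
\]
By \eqref{eq:block}, $u=B'(zC'(z))$. The series $zC'(z)=z+O(z^2)$ has a compositional inverse, so we may substitute $y=zC'(z)$.
\end{proof}

As a check, take $k\ge2$, so that $\Gc_k$ contains all graphs on at most five vertices and $p_5=132$. Lemma \ref{lem:gf} gives $(b_2,b_3,b_4,b_5)=(1,1,10,238)$, which are the numbers of labelled $2$-connected graphs of these sizes.

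\begin{proof}[Proof of Theorem \ref{thm:count}]
The radius of convergence of $\Theta$ is $r:=\log(1+R)\in(0,\infty]$. For $0\le u<r$, we have $\Theta'(u)\ge u$ and $\Theta'(u)\ge P''(e^u-1)$. So $\Theta'(u)\to\infty$ as $u\uparrow r$, by the first inequality if $R=\infty$, and by the second inequality and Theorem \ref{thm:prime} if $R<\infty$. Since $\Theta'(0)=0$, there is $\tau\in(0,r)$ with $\Theta'(\tau)=1$.

By Lemma \ref{lem:gf}, $B'(y)=y\,\phi(B'(y))$, where
\[
\phi(u):=\frac1{1-\Theta(u)/u}=1+\frac u2+O(u^2).
\]
This series is non-affine and has nonnegative coefficients. It converges beyond $\tau$, because $\tau<r$ and $\Theta(\tau)/\tau<\Theta'(\tau)=1$. The derivative of $u/\phi(u)=u-\Theta(u)$ vanishes at $\tau$, which means that $\tau\phi'(\tau)=\phi(\tau)$.

Put $\beta_k:=\phi(\tau)/\tau$. Proposition \ref{prop:known} (i) shows that $[y^n]B'(y)=b_{n+1}/n!$ is asymptotic to a positive multiple of $n^{-3/2}\beta_k^n$. This is the stated formula for $b_n$.

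It follows that $B$ has radius of convergence $1/\beta_k$. It also follows that $B''(y)\to\infty$ as $y\uparrow1/\beta_k$, since $\sum_nn^{-1/2}=\infty$. Hence $y_0B''(y_0)=1$ for some $y_0\in(0,1/\beta_k)$, and $\Gc_k$ is subcritical. Lemma \ref{lem:closure} (i) and Proposition \ref{prop:known} (ii) give the formulas for $c_n$ and $g_n$, with $\gamma_k=e^{B'(y_0)}/y_0>1/y_0>\beta_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}
\label{sc42}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Since $\Gc_k$ is subcritical, parts (i) and (ii) follow from Proposition \ref{prop:known} (ii).

For (iii), note that the connected graphs with a distinguished block of size $j$ have exponential generating function $(b_j/j!)(zC'(z))^j$. We have $zC'(z)=y_0$ at $z=1/\gamma_k$, so the coefficient of $z^n$ in this series is at most $(b_j/j!)\,y_0^j\gamma_k^n$. The expected number of blocks of $\mathsf C_n$ with at least $m$ vertices is therefore at most
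\[
\frac{n!\,\gamma_k^n}{c_n}\sum_{j\ge m}\frac{b_j}{j!}y_0^j\le K_5\,n^{5/2}(\beta_ky_0)^m .
\]
As $\beta_ky_0<1$, this tends to zero for $m=\lceil K\log n\rceil$ when $K$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}
\label{sc5}

\quad By Theorem \ref{thm:count}, $\gamma_k=\lim_n(g_n/n!)^{1/n}$. We estimate $g_n$ from each side. Both estimates use the fact that a set of at most $k$ vertices always has cut-rank at most $k$.

\subsection{Upper bound}
\label{sc51}

\quad A \emph{coarse decomposition} of a graph $G$ on $[n]$ is a rooted binary tree whose nodes are nonempty subsets of $[n]$, with the following properties. The root is $[n]$, and each internal node is the disjoint union of its two children. Every node has cut-rank at most $k$. The leaves, called \emph{bags}, have at most $k$ elements.

\begin{lemma}\label{lem:coarse}
If $G\in\Gc_k$ has $n>k$ vertices, it has a coarse decomposition with at most $4n/k$ bags.
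\end{lemma}

\begin{proof}
Rooting a rank-decomposition of width at most $k$ at the midpoint of an edge gives a coarse decomposition. Choose one with the least number $\ell$ of bags. Call two bags \emph{close} if they are siblings, or if one is the sibling of the parent of the other. Two close bags have more than $k$ elements in total, since otherwise we could merge them and delete one internal node.

Let $t\ge1$ be the number of nodes whose two children are bags. These give $t$ disjoint close pairs. There are $t-1$ internal nodes with no bag as a child, and $\ell-2t$ internal nodes with exactly one. The nodes of the last kind form vertical chains. Each maximal chain ends just above one of the other $2t-1$ internal nodes, so there are at most $2t-1$ chains. Pairing consecutive nodes along each chain gives at least $(\ell-4t)/2$ further disjoint close pairs.

In total we have at least $\max(t,\ell/2-t)\ge\ell/4$ disjoint close pairs. Hence $k\ell/4\le n$.
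\end{proof}

\begin{proposition}\label{prop:upper}
For $n>k$, we have $g_n\le n\,(256\,n/k)^n\,2^{5kn/2}$.
\end{proposition}

\begin{proof}
Let $G\in\Gc_k$, and take a coarse decomposition with $\ell\le\min(n,4n/k)$ bags. Order the two children of each internal node. Put $U(X):=\F^X$ if $X$ is a bag, and $U(X):=U_G(X)$ if $X$ is internal. All these spaces have dimension at most $k$, and the space at the root is zero.

Let $X$ be internal, with children $X'$ and $X''$. Then $U(X)\subseteq U(X')\oplus U(X'')$. Write $r,r',r''$ for the three dimensions, and $s:=r'+r''-r\ge0$. The numbers $s$ sum to $n$ over the internal nodes.

We encode $G$ by the following data.
\begin{itemize}
\item The number $\ell$, the ordered tree, and the assignment of vertices to bags. These have at most $n\cdot4^n\cdot(4n/k)^n$ possible values.
\item The numbers $s$. They have at most $2^{n+\ell}\le4^n$ possible values, and they determine all the dimensions.
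\item The graph induced on each bag. A bag of size $b$ gives at most $2^{b^2/2}$ choices.
\item For each internal node, starting from the bottom, the matrix $A_G[X',X'']$ and the space $U(X)$. By \eqref{eq:tensor}, there are at most $2^{r'r''}$ choices for the matrix. There are at most $4\cdot2^{rs}$ subspaces of dimension $r$ in a space of dimension $r+s$ over $\F$.
\end{itemize}
The factors $4$ in the last item multiply to at most $4^n$. It remains to show that
\begin{equation}\label{eq:bits}
\sum_{\text{internal nodes}}(r'r''+rs)+\sum_{\text{bags}}\frac{b^2}2\le\frac{5kn}2 .
\end{equation}
Let $\psi(x):=5kx/2-x^2/2$. Since $r'+r''=r+s$, a direct computation gives
\[
\psi(r')+\psi(r'')-\psi(r)-(r'r''+rs)=s\left(\frac{5k}2-\frac{3r}2-\frac{r'+r''}2\right).
\]
The right side is nonnegative, because $r,r',r''\le k$. Summing over the internal nodes, the values of $\psi$ telescope. So the first sum in \eqref{eq:bits} is at most $\sum_{\text{bags}}\psi(b)=5kn/2-\sum_{\text{bags}}b^2/2$, as required.
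\end{proof}

\subsection{Lower bound}
\label{sc52}

\quad The inequality used at each internal node is tight when $r=r'=r''=k$. This suggests arranging groups of about $k$ vertices along a path. We join the groups by a product formula familiar from quasiseparable matrices \cite{EG99}, and we add one marker vertex to each group so that the groups can be recognized.

\begin{proposition}\label{prop:lower}
Let $k\ge2$, $m\ge3$ and $n=mk$. Then $g_n\ge n!\,k^{-n}\,2^{(5k-13)n/2-3k^2-1}$.
\end{proposition}

\begin{proof}
Put $b:=k-1$. A \emph{layout} is a partition of $[n]$ into an ordered list of markers $v_1,\ldots,v_m$ and an ordered list of sets $Y_1,\ldots,Y_m$ of size $b$. There are $n!/(b!)^m\ge n!\,k^{-n}$ layouts. We order each $Y_i$ increasingly.

Given a layout, choose an arbitrary graph on each $Y_i$, arbitrary $b\times b$ matrices $M_2,\ldots,M_{m-1}$ over $\F$, and invertible $b\times b$ matrices $N_2,\ldots,N_m$ over $\F$. Define $G$ by
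\[
A_G[Y_i,Y_j]:=M_{i+1}M_{i+2}\cdots M_{j-1}N_j,\qquad i<j,
\]
where an empty product is the identity. Join $v_i$ to all of $Y_i$ and to $v_{i\pm1}$, when these exist, and to nothing else.

We check that $G\in\Gc_k$. For $i\le l<j$, the matrix $A_G[Y_i,Y_j]$ factors as
\[
(M_{i+1}\cdots M_l)\,(M_{l+1}\cdots M_{j-1}N_j).
\]
So the adjacency matrix between $Y_1\cup\cdots\cup Y_l$ and $Y_{l+1}\cup\cdots\cup Y_m$ has rank at most $b$. The only other edge leaving $\bigcup_{i\le l}(Y_i\cup\{v_i\})$ is $v_lv_{l+1}$. This union therefore has cut-rank at most $b+1=k$. Each group $Y_i\cup\{v_i\}$ has $k$ elements. Attaching the groups in order along a path, and decomposing each of them arbitrarily, gives a decomposition of width at most $k$.

For a fixed layout, $G$ determines all the choices, since
\[
N_j=A_G[Y_{j-1},Y_j]\qquad\text{and}\qquad M_i=A_G[Y_{i-1},Y_{i+1}]\,N_{i+1}^{-1}.
\]
At least a quarter of all $b\times b$ matrices over $\F$ are invertible. So each layout produces at least
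\[
2^{mb(b-1)/2}\cdot2^{(m-2)b^2}\cdot2^{(m-1)(b^2-2)}\ge2^{m(5b^2-b-4)/2-3b^2}\ge2^{(5k-11)n/2-3k^2}
\]
distinct graphs, where we used $5b^2-b-4=5k^2-11k+2$.

Finally, a given graph arises from at most $2^{n+1}$ layouts. Indeed, once the set of markers is known, they induce a path, which has two orientations, and $Y_i$ is the set of non-marker neighbours of $v_i$. Dividing by $2^{n+1}$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Proposition \ref{prop:upper} and the inequality $n^n\le e^nn!$ give $\gamma_k\le256e\cdot2^{5k/2}/k$, and $256e<700$. For $k\ge2$, letting $m\to\infty$ in Proposition \ref{prop:lower} gives $\gamma_k\ge2^{-13/2}\,2^{5k/2}/k$, and $2^{13/2}<100$. For $k=1$, the class contains all trees, so $\gamma_1\ge e$ and the lower bound holds as well.
\end{proof}

\end{document}
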